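\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Holomorphic factorization of the partition function\\ of democratic M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the partition function of democratic M-theory factorizes exactly into
holomorphic blocks once one local cubic term, involving an auxiliary 4-form, is added to
its action. The blocks are the partition functions of the M-theory 3-form at fixed flux.
They are sections of a line bundle over the backgrounds $(c_4,c_7)$, which we construct,
and they obey Ward identities of second order. The first-order identities proposed earlier
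have no nonzero holomorphic solution. We find all holomorphic solutions of polynomial
growth of the corrected identities, and show that only one, up to scale, is invariant
under large gauge transformations. These results hold at every value of a cutoff that
preserves the symmetries. We also compute the periods of $G_5\wedge G_8$ that control the
definition of the twelve-dimensional action.
\end{abstract}

\tableofcontents

\section{Introduction}

A topological theory in one higher dimension can describe a duality constraint in two
ways. Classically, the constrained fields arise as its edge modes. For the M-theory 3-form
the bulk is a twelve-dimensional BF theory with a cubic term \cite{PSV,EJM}. Quantum
mechanically, the partition function of the constrained theory is one of its wave
functions. This is Witten's method for the WZW model, the chiral scalar and the M5-brane
\cite{WZW,M5,BM}.

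Let us recall how the quantum method works. One couples the unconstrained theory to a
background $A$, so that $Z[A]$ is a section of a line bundle. This section obeys a
holomorphy condition and a Ward identity. Their solutions $\Psi_i$ are the Chern--Simons
wave functions, and
\be\label{wzw}
Z[A]=\sum_i\Psi_i[A]\,\overline{\Psi_i[0]}.
\ee
The chiral partition function is then read off from the first factor. Without
\eqref{wzw}, the unconstrained path integral would not determine the constrained one.

Rosabal \cite{R} proposed to extend this method to democratic M-theory. He coupled the
fields $A_3$, $A_6$ to backgrounds $c_4$, $c_7$, identified a Heisenberg-type symmetry,
derived its Ward identities, and proposed a twelve-dimensional path integral as their
solution. He left open the existence of the line bundle and the quantization of
$\int G_5\wedge G_8$. No factorization like \eqref{wzw} was obtained. More recently,
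Banerjee, Roy and Yu \cite{BRY} proposed a cohomotopical quantization of the fluxes of a
twelve-dimensional parent theory, deferring its exponentiated action. Intriligator,
Sheckler and Yang \cite{ISY} modelled the brane charges by non-invertible defects.

There is an obstacle that the chiral scalar does not have. The symmetry acts as
$\delta c_7=2g\Lambda_3\wedge c_4$, and this does not preserve the complex structure
defined by the Hodge star. We show that the obstacle is real, and then remove it.
Our results are the following.
\begin{enumerate}
\item The line bundle of \cite{R} exists, for every value of the Chern--Simons coupling $g$.
\item For $g\neq0$, the Ward identities of \cite{R} have no nonzero holomorphic solution.
Adding one second-order term makes them compatible with holomorphy.
\item Adding one local term to the action of \cite{R} gives the exact factorization
\eqref{fact}, to all orders in $g$ and with a sum over fluxes. This is our main result.
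\item The blocks in \eqref{fact} span all holomorphic solutions of polynomial growth. For
M-theory exactly one solution, up to scale, is invariant under large gauge transformations.
It is the partition function of the 3-form.
\item The periods of $G_5\wedge G_8$ vanish for the bundles of \cite{R}. For the simplest
gluings with M5 charge they can be fractional, but they become integers when the
gravitational term $I_8$ is included.
\end{enumerate}

Several ingredients are known. Using the dual potential as a Lagrange multiplier is the
usual step of dualization. Actions with both potentials, based on other auxiliary fields,
are found in \cite{BBS,EJM}. A decoupled second sector is familiar from Sen's action
\cite{Sen}, which was recently derived from a doubled Chern--Simons theory \cite{CSSen}.
Our action comes from an interval, as the WZW action does in \cite{EMSS}. The global
Chern--Simons phase and the tadpole condition are taken from \cite{Flux,SVW,DFM,Moore}.

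The paper is organized as follows. Section 2 presents the action and the cutoff.
Section 3 introduces the backgrounds and the line bundle. Section 4 obtains the deformed
11d action from twelve dimensions. Section 5 contains the Ward identities, the
factorization and the uniqueness statement. After the conclusions, Appendix A compares
our action with that of \cite{R}, and Appendix B computes the periods.

\section{Democratic M-theory}

Let $M$ be a closed oriented Riemannian 11-manifold. We omit wedge products and write
$\|x\|^2=\int x\star x$. Integrals without a label are over $M$. We often use
$\int d\Lambda\,y=\int\Lambda\,dy$ for a 3-form $\Lambda$ and a 7-form $y$.

In Planck units the Euclidean action of the 3-form is
\be\label{SE}
S_E=\pi\|F_4\|^2+\frac{2\pi\ii g}{3}\int A_3F_4^2,\qquad F_4=dA_3,
\ee
with $g=-\frac12$ for M-theory. The democratic pseudo-action of \cite{R} is
\be\label{SDEM}
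S_{\rm DEM}=\alpha\|F_4\|^2+\beta\|F_7\|^2+\frac{2\ii g}{3}(\alpha-2\beta)\int A_3F_4^2,
\qquad F_7=dA_6-gA_3F_4,
\ee
supplemented by the constraint $F_7=-\ii\star F_4$. We take $\alpha,\beta>0$. By rescaling
the fields and $g$ we can set $\alpha+\beta=\pi$. We write $\tau=\alpha/\beta$.

With an auxiliary 4-form $X$, the action \eqref{SDEM} is equivalent to
\be\label{Saux}
S_{\rm aux}=\pi\tau\|X\|^2+\pi\|X-F_4\|^2+2\pi\ii\int\Big(F_7X+\frac g3A_3F_4^2\Big).
\ee
Indeed, $S_{\rm aux}$ is stationary at $X=\frac{\beta}{\pi}(F_4-\ii\star F_7)$, where it
equals $S_{\rm DEM}$. Thus $X$ measures the violation of the constraint. We propose the
action
\be\label{Snew}
\widehat S_{\rm DEM}=S_{\rm aux}+2\pi\ii g\int A_3X^2 .
\ee
It is local, covariant and polynomial. The field $X$ is still auxiliary. Its kernel is the
pointwise map $1+\tau+2\ii g\star(A_3\wedge\,\cdot\,)$, which is invertible for real $A_3$
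because $\star(A_3\wedge\,\cdot\,)$ is real and symmetric.

Varying $A_6$, $A_3$ and $X$ gives, in turn,
\be
\begin{gathered}
dX=0,\qquad d\star(X-F_4)=\ii g(X-F_4)^2,\\
\tau\star X+\star(X-F_4)+\ii(F_7+2gA_3X)=0 .
\end{gathered}
\ee
The exterior derivative of the last equation gives $\tau\,d\star X=-\ii gX^2$. Hence $X$
and $X-F_4$ are two decoupled field strengths with opposite Chern--Simons couplings. At
$X=0$ we recover $F_7=-\ii\star F_4$ and the field equation of \eqref{SE}. So \eqref{Snew}
is a democratic pseudo-action in the same sense as \eqref{SDEM}.

\subsection{A cutoff that preserves the symmetries}

Let $V^p$ be the span of the $p$-form eigenmodes of the Laplacian with eigenvalue at most
$\mu$, and let $P$ be the orthogonal projection onto it. These finite-dimensional spaces
are preserved by $d$ and $\star$. They split into harmonic, exact and coexact parts,
\be
V^p={\cal H}^p\oplus dV^{p-1}\oplus V^p_\perp .
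\ee
We take all fields, backgrounds and parameters on $M$ in these spaces. Products of forms
that occur in a transformation law or an equation are projected with $P$.

The projection commutes with $d$ and $\star$, and $\int x\,Py=\int xy$ for $x\in V$. The
projected products enter the calculations below linearly, paired with elements of $V$.
Therefore $P$ drops out, and we do not display it. Path integrals on $M$ are now ordinary
integrals, and functional derivatives are ordinary derivatives.

We take $\mu$ large enough that three maps which are nonzero on smooth forms remain nonzero
on $V$. They are $d$ on 4-forms, $\int x\,dy\,dz$ on 3-forms, and $\int\Lambda vw$ for a
closed 3-form $\Lambda$ and 4-forms $v,w$.

\section{Coupling the democratic action with background fields}

The symmetry group \cite{CJLP,R} consists of pairs $\Lambda=(\Lambda_3,\Lambda_6)$ with product
\be\label{prod}
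\Lambda\circ\Sigma=(\Lambda_3+\Sigma_3,\ \Lambda_6+\Sigma_6+g\Lambda_3\Sigma_3).
\ee
It acts on the backgrounds $c=(c_4,c_7)$ by
\be\label{act}
c\cdot\Lambda=(c_4+d\Lambda_3,\ c_7+d\Lambda_6+2g\Lambda_3c_4+g\Lambda_3d\Lambda_3).
\ee
The relation $(c\cdot\Lambda)\cdot\Sigma=c\cdot(\Lambda\circ\Sigma)$ follows from
$d(\Lambda_3\Sigma_3)=\Sigma_3d\Lambda_3-\Lambda_3d\Sigma_3$.

To allow for M2 charge and for $I_8$, we fix a closed 8-form $K_0$ and define
\be
K=K_0+dc_7,\qquad G_5=dc_4,\qquad G_8=K-gc_4^2 .
\ee
The setting of \cite{R} is $K_0=0$.

We now construct the line bundle. Define
\be\label{phi}
\phi(c;\Lambda)=\int\Lambda_3\Big(K+gc_4^2+2gc_4\,d\Lambda_3+\frac{2g}{3}(d\Lambda_3)^2\Big),
\qquad \theta=\int c_4\,\delta c_7 .
\ee
Here $\theta$ is a 1-form on the space of backgrounds. Under \eqref{act} it changes by
\be\label{dtheta}
\int\big(d\Lambda_3\,\delta c_7+2g\Lambda_3(c_4+d\Lambda_3)\,\delta c_4\big)=\delta\phi(c;\Lambda).
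\ee
It follows that
$\phi(c;\Lambda\circ\Sigma)-\phi(c;\Lambda)-\phi(c\cdot\Lambda;\Sigma)$ is independent of
$c$. We evaluate it at $c=0$, using the totally symmetric form $T(x,y,z)=\int x\,dy\,dz$.
We have
\begin{align}
\phi(0;\Lambda)&=\int\Lambda_3K_0+\tfrac{2g}3T(\Lambda_3,\Lambda_3,\Lambda_3),\nonumber\\
\phi(0\cdot\Lambda;\Sigma)&=\int\Sigma_3K_0+2gT(\Sigma_3,\Lambda_3,\Lambda_3)
+2gT(\Sigma_3,\Sigma_3,\Lambda_3)+\tfrac{2g}3T(\Sigma_3,\Sigma_3,\Sigma_3).
\end{align}
Their sum is $\phi(0;\Lambda\circ\Sigma)$, so $\phi$ is a cocycle.

\emph{Thus $(c,z)\mapsto(c\cdot\Lambda,\e^{2\pi\ii\phi(c;\Lambda)}z)$ defines an equivariant
line bundle over the backgrounds. By \eqref{dtheta}, the connection $\delta-2\pi\ii\theta$
is invariant.} Its components satisfy, for $v\in V^4$ and $u\in V^7$,
\be\label{nabla}
\nabla_4=\frac{\delta}{\delta c_4},\qquad
\nabla_7=\frac{\delta}{\delta c_7}-2\pi\ii c_4,\qquad
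\Big[\int v\nabla_4,\int u\nabla_7\Big]=-2\pi\ii\int uv .
\ee
The trivialization of \cite{R} is obtained by multiplying sections by
$\e^{-\ii\pi\int c_4c_7}$. This turns $\phi$ into the anomalous phase of \cite{R}, and
$\nabla_4,\nabla_7$ into $D/Dc_4$, $D/Dc_7$.

Differentiating $Z[c\cdot\Lambda]=\e^{2\pi\ii\phi}Z[c]$ gives the Ward identities of \cite{R},
\begin{align}
(d\nabla_7+2\pi\ii G_5)Z&=0,\label{W1}\\
w_\Lambda Z\equiv\int\Lambda_3\big(d\nabla_4+2gc_4\nabla_7-2\pi\ii G_8\big)Z&=0.\label{W2}
\end{align}

\section{Holographic 12d action and the deformed 11d action}

The bulk Lagrangian is
\be\label{L}
L=C_4\,{\cal K}-\frac g3C_4^3,\qquad {\cal K}=K_0+dC_7,\qquad dL=G_5G_8 .
\ee
For $K_0=0$, $2L$ differs from the Lagrangian of \cite{R} by $d(C_4C_7)$. We place the
theory on $Y=[0,1]\times M$, with a Gaussian term at each end:
\be\label{Scyl}
\widehat S=-2\pi\ii\int_YL+\pi\tau\big\|C_4|_{t=1}-c_4\big\|^2+\pi\big\|C_4|_{t=0}\big\|^2 .
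\ee
We evaluate it on the fields
\be
C_4=X-(1-t)F_4+dt\,A_3,\qquad C_7=t\,c_7+dt\,A_6 .
\ee
The integral over $t$ is elementary, and defines the deformed 11d action
\be\label{Shat}
\begin{split}
\widehat S={}&\pi\tau\|X-c_4\|^2+\pi\|X-F_4\|^2\\
&-2\pi\ii\int\Big[(c_7-dA_6)X+A_3\Big(K_0-gX^2+gXF_4-\frac g3F_4^2\Big)\Big].
\end{split}
\ee
For $c=0$ and $K_0=0$ this is \eqref{Snew}. For general $c$, Appendix A shows that it is
the full deformed action of \cite{R}, written with the auxiliary field, plus the single term
\be\label{extra}
2\pi\ii g\int A_3(X-c_4)^2 .
\ee

For every background, \eqref{Shat} is invariant under the gauge transformations
\be
\delta A_3=d\lambda_2,\qquad \delta A_6=d\lambda_5-g\lambda_2(2X-F_4),\qquad\delta X=0 .
\ee
Indeed, the integral in \eqref{Shat} varies by
$\int\big(\delta A_6+g\lambda_2(2X-F_4)\big)dX=0$.

\section{Full partition function as a section of a line bundle}

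The holomorphy condition defined by the Hodge star is
\be\label{hol}
\bar DZ=0,\qquad \bar D=\nabla_4+\ii\tau\star\nabla_7 .
\ee
Its meaning is clearest in terms of the operators
\be
\hat X=c_4+\frac{1}{2\pi\ii}\nabla_7,\qquad \hat Y=c_7-\frac1{2\pi\ii}\nabla_4 .
\ee
By \eqref{nabla}, both commute with $\nabla_4$ and $\nabla_7$. The field strengths are
represented by $\hat F_4=\hat X-c_4$ and $\hat F_7=c_7-\hat Y$, and \eqref{hol} reads
$(\hat F_7+\ii\tau\star\hat F_4)Z=0$. For $\tau=1$ this is the duality constraint. It is
imposed for all backgrounds, and so it constrains all correlators.

Equation \eqref{W1} says $d\hat X\,Z=0$, which is compatible with \eqref{hol}. Equation
\eqref{W2} is not. To see this, define
\be\label{what}
\hat w_\Lambda=-2\pi\ii\int\Lambda_3\big(K_0+d\hat Y-g\hat X^2\big)
=w_\Lambda+\frac{g}{2\pi\ii}\int\Lambda_3\nabla_7\nabla_7 .
\ee
The first expression commutes with $\bar D_v=\int v\bar D$. The second then gives
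\be\label{comm}
[\bar D_v,w_\Lambda]=2g\int\Lambda_3v\,\nabla_7 .
\ee
Suppose that $g\ne0$ and that $Z$ obeys \eqref{W2} and \eqref{hol}. Choose $\Lambda_3$ and
$v$ with $u=P(\Lambda_3v)\neq0$. By \eqref{comm}, $\int u\nabla_7Z=0$. But
$[\bar D_{\star u},\int u\nabla_7]=-2\pi\ii\|u\|^2$, so $Z=0$.

\emph{Therefore, for $g\neq0$, no nonzero holomorphic section obeys the Ward identities
of \cite{R}.}

A different K\"ahler structure would not be invariant either. A closed $\Lambda_3$ fixes
$c=0$, and its $n$-th power acts on tangent vectors by
$(v,u)\mapsto(v,u+2ng\Lambda_3v)$. This is unbounded in $n$, so no positive metric is
preserved.

The condition used in \cite{R} in place of \eqref{hol} is $\nabla_7Z=0$. Combined with
\eqref{W1} it gives $G_5Z=0$, whose only continuous solution is zero. That condition was
inferred from $G_5\nabla_7Z=0$. The inference fails because multiplication by $G_5$ maps the
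330 components of a 4-form to the 55 components of a 9-form.

We therefore replace \eqref{W1} and \eqref{W2} by
\be\label{Wnew}
d\hat X\,Z=0,\qquad \hat w_\Lambda Z=0 .
\ee
By \eqref{comm}, the last term of \eqref{what} is the only polynomial in $\nabla_7$, up to a
constant, whose addition makes $w_\Lambda$ commute with $\bar D$. The new operators still
represent the Heisenberg algebra, without a central term:
\be
[\hat w_\Lambda,\hat w_\Sigma]
=4\pi\ii g\int\big(\Sigma_3d\Lambda_3-\Lambda_3d\Sigma_3\big)\hat X
=-4\pi\ii g\int\Lambda_3\Sigma_3\,d\hat X .
\ee

\subsection{Holomorphic factorization}\label{sec-fact}

Let ${\cal H}^p_\ZZ$ be the lattice of harmonic forms with integer periods. Fix a harmonic
4-form $s$, the shift in the flux quantization, and set
\be\label{Gamma}
\Gamma=s+{\cal H}^4_\ZZ,\qquad \Gamma_0=\{a\in\Gamma:\ K_0-ga^2\ \text{is exact}\}.
\ee
The condition defining $\Gamma_0$ is the tadpole condition \cite{SVW}.

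We give $A_6$ a flux $\nu\in{\cal H}^7_\ZZ$, replacing $dA_6$ by $dA_6+\nu$ in \eqref{Shat}.
In Lorenz gauge $A_3=A+\eta$, with $A$ coexact and $\eta$ harmonic. The partition function is
\be\label{Zdef}
Z[c]=\Big\langle\int_{V^3_\perp}\!dA\sum_{\nu}\e^{2\pi\ii\int\nu s}
\int_{V^6_\perp}\!dA_6\int_{V^4}\!dX\ \e^{-\widehat S}\Big\rangle_\eta .
\ee
The operations are performed from right to left. The brackets denote the limit of averages
over large balls in ${\cal H}^3$. Ghost determinants are independent of the fields and are
omitted.

For $a\in\Gamma$ define
\be\label{Wa}
W_a(B)=\int B\Big(K_0-ga^2-ga\,dB-\frac g3(dB)^2\Big),\qquad
\delta W_a=\int\delta B\,\big(K_0-g(a+dB)^2\big),
\ee
and
\begin{align}
E_X[c]&=\exp\Big(-\pi\tau\|X-c_4\|^2+2\pi\ii\int c_7X\Big),\label{E}\\
\Psi^\tau_a[c]&=\int_{V^3_\perp}dB\ \e^{2\pi\ii W_a(B)}\,E_{a+dB}[c].\label{Psi}
\end{align}
For $K_0=0$, $\Psi^1_a[0]$ is the path integral of the original action \eqref{SE} around the
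flux $a$. In general, $\Psi^\tau_a[c]$ generates the correlators of the field strength in
that sector, with kinetic coefficient $\tau$.

We now evaluate \eqref{Zdef}. Apart from the factor $\e^{-2\pi\ii\int(dA_6+\nu)X}$, the
integrand is a Schwartz function $f(X)$. Its Fourier transform is also Schwartz, so the
integral over $A_6$ and the sum over $\nu$ converge absolutely. The space $dV^6$ is dual to
$V^4_\perp$, and the lattice ${\cal H}^7_\ZZ$ is dual to ${\cal H}^4_\ZZ$. Fourier inversion
and Poisson summation give
\be
\sum_\nu\e^{2\pi\ii\int\nu s}\!\int dA_6\int dX\,\e^{-2\pi\ii\int(dA_6+\nu)X}f(X)
={\cal N}\sum_{a\in\Gamma}\int_{V^3_\perp}dB\,f(a+dB).
\ee
The Jacobian ${\cal N}>0$ depends only on the metric and the cutoff.

Next, integrate the second formula in \eqref{Wa} along the segment from $B-A$ to $B$. For
$X=a+dB$ this gives
\be\label{PW}
\int A_3\Big(K_0-gX^2+gXF_4-\frac g3F_4^2\Big)=W_a(B)-W_a(B-A)+\int\eta\,(K_0-ga^2).
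\ee
An exact part of $A_3$ would drop out of the left side, so the gauge choice is immaterial.
Changing variables from $A$ to $B'=B-A$, the integrand becomes
\be
\e^{2\pi\ii W_a(B)}E_{a+dB}[c]\ \times\ \e^{-\pi\|a+dB'\|^2-2\pi\ii W_a(B')}\ \times\
\e^{2\pi\ii\int\eta(K_0-ga^2)} .
\ee
The Gaussian factors make the remaining integrals and the sum over $a$ absolutely
convergent, uniformly in $\eta$. The average over $\eta$ restricts $a$ to $\Gamma_0$.

\emph{We have shown that, for every $g$, $\tau$, $K_0$ and cutoff,}
\be\label{fact}
\boxed{\;Z[c_4,c_7]={\cal N}\sum_{a\in\Gamma_0}\Psi^\tau_a[c_4,c_7]\ \overline{\Psi^1_a[0,0]}\;}
\ee
For $\alpha=\beta$ this is the analogue of \eqref{wzw}, and
$Z[0,0]={\cal N}\sum_a|\Psi^1_a[0,0]|^2$. Appendix A shows that without the term
\eqref{extra} this equality fails at order $g^2$.

\subsection{All solutions of the Ward identities}\label{sec-all}

\emph{Let $Z$ be a smooth function of polynomial growth on $V^4\times V^7$. It obeys
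\eqref{hol}, \eqref{Wnew} and
\be\label{per}
Z[c_4,c_7+\nu]=\e^{2\pi\ii\int\nu s}Z[c_4,c_7],\qquad\nu\in{\cal H}^7_\ZZ,
\ee
if and only if $Z=\sum_{a\in\Gamma_0}n_a\Psi^\tau_a$ with polynomially bounded
coefficients. The coefficients are unique.}

To prove this, write $Z=\e^{-\pi\tau\|c_4\|^2}f$. Then \eqref{hol} is the Cauchy--Riemann
equation stating that $f$ is an entire function of $c_7-\ii\tau\star c_4$. We use
Bargmann's theorem \cite{Barg}, which in our normalization reads as follows. The map
$\psi\mapsto\int dX\,\psi(X)E_X[c]$ is a bijection from tempered distributions on $V^4$ to
functions $Z$ of this form with polynomial growth.

From \eqref{E} we find
\be
\hat XE_X=XE_X,\qquad
\hat YE_X=\big(c_7+\ii\tau\star(X-c_4)\big)E_X=\frac1{2\pi\ii}\frac{\delta E_X}{\delta X}.
\ee
Hence \eqref{Wnew} and \eqref{per} are equivalent to
\be\label{psi}
(dX)\psi=0,\qquad \big(\e^{2\pi\ii\int\nu(X-s)}-1\big)\psi=0,\qquad
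\partial_{d\Lambda_3}\psi=2\pi\ii\int\Lambda_3(K_0-gX^2)\,\psi ,
\ee
where $\partial_{d\Lambda_3}$ is the derivative in the direction $d\Lambda_3$.

The first two equations say that $\psi$ is annihilated by functions whose common zero set
is $\Gamma+dV^3$. Near each component, these functions provide transverse coordinates. So
$\psi$ is a sum of transverse delta functions, without derivatives, multiplied by
distributions $\psi_a(B)$ on the components $X=a+dB$.

For coexact $\Lambda_3$, the last equation in \eqref{psi} says, by \eqref{Wa}, that
$\e^{-2\pi\ii W_a}\psi_a$ has zero gradient. Thus $\psi_a=n_a\e^{2\pi\ii W_a}$. For closed
$\Lambda_3$ it says $n_a\int\Lambda_3(K_0-ga^2)=0$. By Poincar\'e duality, $n_a=0$ unless
$a\in\Gamma_0$.

Finally, test $\psi$ against $\rho(X-a)\e^{-2\pi\ii W_a}$, with $\rho\geq0$ a fixed bump
function of small support. The result is a fixed nonzero multiple of $n_a$. The Schwartz
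seminorms of these test functions grow polynomially in $a$, so the $n_a$ are polynomially
bounded. Conversely, such coefficients define a tempered solution of \eqref{psi}, because
$W_a$ is real. This completes the proof.

In particular, the partition function \eqref{fact} obeys the duality constraint and the
corrected Ward identities for all backgrounds.

\subsection{Global structure and uniqueness of the partition function}

We now specialize to M-theory. Let $M$ be spin, $g=-\frac12$, $\lambda=p_1/2$ and
$I_8=(p_2-\lambda^2)/48$. Let $s$ represent $\lambda/2$. We use two known facts.

First \cite{Flux,DFM,Moore}, the gauge classes $\check A$ of the 3-form are a torsor over
the group $\check H^4(M)$ of differential characters. Each has a class $x\in H^4(M;\ZZ)$,
and its field strength satisfies $[F]=x-\lambda/2$. The Chern--Simons term is a phase
$\Theta(\check A)$, defined at fixed metric up to one overall sign. For a global 3-form $B$,
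\be\label{Theta}
\Theta(\check A+B)=\Theta(\check A)\exp2\pi\ii\int B
\Big(\frac12F^2+\frac12F\,dB+\frac16(dB)^2-I_8\Big).
\ee

Second \cite{FMS}, there is a bilinear pairing $\check H^8\times\check H^4\to\RR/\ZZ$. It
equals $\int BK$ when the first entry has curvature $K$ and the second is a global form $B$.
It identifies $H^8(M;\ZZ)$ with the character group of the compact group
${\cal T}=H^3(M;\RR/\ZZ)$ of flat fields.

For each M2 charge $m\in H^8(M;\ZZ)$ choose a differential character $\check k_m$ of class
$m$ and curvature $K_m$, with $\check k_0=0$. In that sector $K_0=K_m-I_8$. Fix a reference
field $\check A_\bullet$ with field strength $s$, and let
$\chi_m(\check A)=\e^{2\pi\ii\langle\check k_m,\check A-\check A_\bullet\rangle}$. For a
polynomially bounded function $n$ on $H^4(M;\ZZ)$ set
\be\label{Zm}
Z_m[c]=\int D\check A\ \psi(\check A)\,\chi_m(\check A)\,E_{F(\check A)}[c],\qquad
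\psi(\check A)=n(x)\,\Theta(\check A).
\ee
The integral runs over fields with $F\in V^4$. The measure consists of the sum over $a$, the
measure $dB$, and the normalized Haar measure on ${\cal T}$. By \eqref{Theta},
\be
Z_m=\sum_an_{a,m}\Psi_a^\tau,\qquad n_{a,m}=\int_{F(\check A)=a}\psi\,\chi_m .
\ee

For fixed $a$, the $n_{a,m}$ are the Fourier coefficients of $\psi$ on an orbit of
${\cal T}$. The components of this orbit are labelled by the classes $x$ with
$x-\lambda/2=[a]$. A function on the orbit has the form $n(x)\Theta$ exactly when harmonic
shifts $\eta$ multiply it by $\e^{2\pi\ii\int\eta(a^2/2-I_8)}$. This holds exactly when its
Fourier coefficients vanish unless
\be
m+\tfrac12[a]^2-[I_8]=0\quad\text{in }H^8(M;\RR).
\ee
That is the condition $a\in\Gamma_0$ in the sector $m$, and it allows finitely many $m$ for
each $a$. By Section \ref{sec-all}, every family of solutions $(Z_m)$ therefore has the form
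\eqref{Zm} for exactly one function $n$. Including torsion, the blocks are labelled by
$H^4(M;\ZZ)$.

For $\check\Lambda\in\check H^4(M)$ with curvature in $V^4$, define
\be\label{U}
(U_{\check\Lambda}\psi)(\check A)=
\frac{\Theta(\check A)}{\Theta(\check A+\check\Lambda)}\,\psi(\check A+\check\Lambda).
\ee
This is a representation. For a global form $\Lambda_3$ its generator is
$\partial_{\Lambda_3}-2\pi\ii\int\Lambda_3(\frac12F^2-I_8)$, which acts on $Z_m$ as
$\hat w_\Lambda$. Thus \eqref{U} extends the corrected Ward operators to large
transformations. The extension uses $\Theta$ as input, just as the M5-brane partition
function uses a quadratic refinement \cite{M5}. On solutions it acts by
$n(x)\mapsto n(x+[\check\Lambda])$, and every integral class occurs as some
$[\check\Lambda]$.

\emph{Hence, up to scale, exactly one family of solutions is invariant under large
transformations, namely $n=1$.} For $\tau=1$, $m=0$ and $c=0$ it is the partition function
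$\int D\check A\,\Theta(\check A)\,\e^{-\pi\|F\|^2}$ of the M-theory 3-form.

\subsection{The twelve-dimensional path integral}\label{sec-12}

The blocks also arise from a filling $Y$ with $\partial Y=M$, over which $K_0$ extends as a
closed form. Consider
\be\label{ZY}
Z_Y[c]=\int_{C_7|_M=c_7}[DC_4\,DC_7]\,
\exp\Big(2\pi\ii\int_YL-\pi\tau\big\|C_4|_M-c_4\big\|^2\Big).
\ee
We do not regularize this bulk integral. We use the formal rule that the multiplier $C_7$,
summed over its fluxes, forces $C_4$ to be closed with quantized periods. No other result
depends on this subsection.

In a given bulk flux sector write $C_4=H+dB$, with $H$ closed and $H|_M=a$. Stokes' theorem
gives
\be
\int_YL=\int_Y\Big(HK_0-\frac g3H^3\Big)+\int c_7(a+dB)+W_a(B).
\ee
So each bulk flux with $a\in\Gamma_0$ contributes a constant phase times $\Psi^\tau_a[c]$.
The other fluxes are removed by the harmonic part of $B|_M$.

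The prescription of \cite{R} also fixes $C_4|_M=c_4$, which corresponds to
$\tau\to\infty$. That limit is a distribution supported on $G_5=0$, and it cannot be
evaluated at $c=0$. The finite boundary term in \eqref{ZY} is what supplies the kinetic term.

\section{Conclusions}

Witten's method extends to the interacting 3-form of M-theory after one change. The action
acquires the term \eqref{extra}, and the Ward identity acquires the term
$\frac{g}{2\pi\ii}\nabla_7\nabla_7$. The democratic partition function then factorizes
exactly. Its holomorphic factors are the ordinary 3-form partition functions, and they
exhaust the solutions. The proofs of factorization and of the classification use only the
parities of the form degrees. They apply equally to five-dimensional
Maxwell--Chern--Simons theory.

We have kept the metric fixed and omitted the fermions. The identities hold at each
cutoff, but we do not claim that the cutoff can be removed. The local action gives a sum
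that is diagonal in the flux, so it does not determine the relative phases of the blocks.
These are fixed by the large transformations \eqref{U}.

\appendix

\section{Comparison with the uncorrected action}

Set $K_0=0$, ${\cal F}_4=F_4-c_4$ and ${\cal F}_7=F_7+2gA_3c_4-c_7$. The full action of
\cite{R} is
\be
\begin{split}
S_R={}&\alpha\|{\cal F}_4\|^2+\beta\|{\cal F}_7\|^2+\gamma\int{\cal F}_4{\cal F}_7\\
&+\zeta\int\Big(c_7F_4-c_4(dA_6+gA_3F_4)-\frac13F_4F_7\Big),
\end{split}
\ee
with $\gamma=-\ii(\alpha-\beta)$ and $\zeta=-\ii(\alpha+\beta)=-\ii\pi$. Subtracting
\eqref{extra} from \eqref{Shat} leaves
\be
\pi\tau\|X-c_4\|^2+\pi\|X-F_4\|^2+2\pi\ii\int\Big({\cal F}_7X-gA_3c_4^2+\frac g3A_3F_4^2\Big).
\ee
The Gaussian integral over $X$ has a constant determinant, and gives
\be\label{A3}
\alpha\|{\cal F}_4\|^2+\beta\|{\cal F}_7\|^2-2\ii\alpha\int{\cal F}_4{\cal F}_7
+2\pi\ii\int\Big(F_4{\cal F}_7-gA_3c_4^2+\frac g3A_3F_4^2\Big).
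\ee
Expanding the products shows that
\be
\begin{split}
\int\Big(c_7F_4&-c_4(dA_6+gA_3F_4)-\frac13F_4F_7+c_4c_7\Big)\\
&=\int\Big({\cal F}_4{\cal F}_7-2F_4{\cal F}_7+2gA_3c_4^2-\frac{2g}3A_3F_4^2\Big).
\end{split}
\ee
Since $\gamma+\zeta=-2\ii\alpha$, \eqref{A3} equals $S_R+\zeta\int c_4c_7$. The last term is
the change of trivialization described in Section 3.

The correction matters even at $c=0$. Take $M=S^{11}$ and $\tau=1$. As in Section
\ref{sec-fact}, both partition functions reduce to Gaussian averages over independent
fields $B$ and $B'$. With and without \eqref{extra}, the quantities averaged are
$\e^{2\pi\ii g\hat Q}$ and $\e^{2\pi\ii gQ}$, where
\begin{align}
\hat Q&=-\tfrac13T(B,B,B)+\tfrac13T(B',B',B'),\nonumber\\
Q&=\tfrac23T(B,B,B)-T(B,B,B')+\tfrac13T(B',B',B').
\end{align}
Choose coordinates in which the covariance is the identity, and let $t_i=\sum_jT_{ijj}$.
Wick's theorem gives $\langle\hat Q^2\rangle=\frac43|T|^2+2|t|^2$ and
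$\langle Q^2\rangle=\frac{16}3|T|^2+4|t|^2$. With both functions normalized to 1 at $g=0$,
\be
\log Z_{\rm DEM}-\log Z[0,0]=-4\pi^2g^2\big(2|T|^2+|t|^2\big)+O(g^4).
\ee
The coefficient is nonzero. So the partition function of \eqref{SDEM} is not proportional
to $|\Psi^1_0[0,0]|^2$ by a factor independent of $g$.

\section{Periods of $G_5\wedge G_8$}

Let $N$ be a closed oriented 13-manifold. No cutoff is used here. Under \eqref{act}, $G_5$
is invariant and $G_8\to G_8-2g\Lambda_3G_5$. Since $G_5G_5=0$, the product $G_5G_8$ is a
global form whenever the local fields are related by \eqref{act}.

Suppose first, as in \cite{R}, that the transition parameters compose according to
\eqref{prod}. Then $\Lambda_3^{ij}+\Lambda_3^{jk}=\Lambda_3^{ik}$, and a partition of unity
gives $\Lambda_3^{ij}=\xi^i-\xi^j$. Transform the fields in patch $i$ by $(\xi^i,0)$. The new
transition parameters have no 3-form component, so $C_4$ and ${\cal K}$ are global forms.
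By \eqref{L}, $G_5G_8$ is exact. \emph{The period vanishes, and the 12d action is well
defined at every level.} We imposed no condition on $\Lambda_6^{ij}$, so $C_7$ may carry flux.

M5 charge requires more general gluings. Cut $N$ into $N_+$ and $N_-$ along a hypersurface
$\Sigma=\partial N_+$, which may be disconnected. On each side take a global form
$C_4^\pm$ and a closed form ${\cal K}^\pm$. Near $\Sigma$ require that $C_4^\pm$ be closed
and that $G_8^+=G_8^-$. By the Poincar\'e lemma, the two sides are then locally related by
\eqref{act}. The class of $G_5$ is the Mayer--Vietoris image of the jump of $[C_4]$ across
$\Sigma$. Stokes' theorem gives
\be\label{wall}
\int_NG_5G_8=\int_\Sigma(L^+-L^-).
\ee

\emph{Integral fluxes do not make this period an integer.} Take $g=-\frac12$ and
$N=S^1\times\mathbb{HP}^3$. Let $\omega$ represent twice the generator of
$H^4(\mathbb{HP}^3;\ZZ)$, so that $\int\omega^3=8$. On $N_+=[0,1]\times\mathbb{HP}^3$ set
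$C_4=f(t)\omega$ and ${\cal K}=g\omega^2$, with $f=-1$ near $t=0$ and $f=1$ near $t=1$. On
$N_-$ set both to zero. The gluing conditions hold, and ${\cal K}$ and $C_4|_\Sigma$ have
integer periods. However,
\be
\int_NG_5G_8=g\int_{-1}^1(1-f^2)\,df\int_{\mathbb{HP}^3}\omega^3=-\frac{16}3 .
\ee

\emph{With the gravitational corrections, the period of every such gluing is an integer.}
Let $N$ be spin and $g=-\frac12$. Let ${\cal K}^\pm=K^\pm-I_8$, where $K^\pm$ has integer
periods on $N_\pm$, and let $[C_4^\pm]\in\lambda/2+H^4(\Sigma;\ZZ)$. Then \eqref{wall} is
\be\label{last}
\int_\Sigma\big(C_4^+K^+-C_4^-K^-\big)
+\Big[\int_\Sigma\Big(\frac16C_4^3-C_4I_8\Big)\Big]^+_- .
\ee
Each $\int_\Sigma C_4^\pm K^\pm$ is an integer plus $\frac12\int_\Sigma\lambda K^\pm$. The
last integral vanishes, because both classes extend over $N_\pm$.

For the second term we use Witten's theorem \cite{Flux}. On a closed spin 12-manifold,
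$\int(\frac16C_4^3-C_4I_8)$ is half the index of a Dirac operator coupled to an $E_8$
bundle, plus a term independent of $C_4$, and this index is even. The difference in
\eqref{last} is therefore an integer. In the example above, $I_8$ contributes $-\frac23$ and
the period becomes $-6$.

\end{document}
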